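# The sharp dependence on the density in hereditary quasirandomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ have $r$ vertices, $m\ge1$ edges and clique number $\omega$. Suppose that every vertex set $S$ of an $n$-vertex graph contains $p^m|S|^r\pm\delta n^r$ labelled copies of $H$. Yue recently proved the conjecture of Conlon, Fox and Sudakov that the edge discrepancy is then at most $C(H,p)\delta$, but his proof gives no polynomial bound on $C(H,p)$. We show that $C(H,p)$ can be taken polynomial in $1/p$. We also show that, once $\delta$ is below an explicit power of $p$, the best possible constant is $\Theta_H(p^{3-m-\omega})$.

## 1. Introduction

Throughout, $H$ is a graph with $r$ vertices, $m\ge 1$ edges and clique number $\omega$. Let $G$ be an $n$-vertex graph. Write $N_H(S)$ for the number of labelled, not necessarily induced, copies of $H$ in $G[S]$, and $e(A,B)$ for the number of adjacent pairs in $A\times B$. For $0<p<1$ put
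$$
\delta_{H,p}(G)=\max_{S}\frac{\bigl|N_H(S)-p^m|S|^r\bigr|}{n^r},\qquad
\operatorname{disc}_p(G)=\max_{A,B}\frac{\bigl|e(A,B)-p|A||B|\bigr|}{n^2}.
$$
We often write $\delta$ for $\delta_{H,p}(G)$.

### Previous results

Simonovits and Sós [8] proved that $\operatorname{disc}_p(G)\to0$ as $\delta\to0$, with tower-type bounds. The later quantitative results are as follows.

* Conlon, Fox and Sudakov [3] proved a bound $O_{H,p}(\delta^{c(H,p)})$ for every $H$. For $H=K_r$ and large $n$ they proved the bound $O_r(p^{-2r^2}\delta)$. They conjectured linear dependence on $\delta$ for every $H$.
* He [5] proved the bound $O_H(p^{-3m}\delta)$ under a stronger hypothesis, in which each vertex of $H$ is confined to its own prescribed set.
* Yue [9] proved the conjecture: $\operatorname{disc}_p(G)\le C(H,p)\delta$ for all $H$ and $n$. For sufficiently small $\delta$ his constant is $O_H(p^{-6m})$, or $O_H(p^{-3m})$ if $H$ is triangle-free. The threshold for "sufficiently small" comes from the earlier hereditary quasirandomness theorem. As he points out, the proof therefore gives no bound on $C(H,p)$ that is polynomial in $1/p$.

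In the other direction, a random graph of density slightly different from $p$ shows that the constant must be $\Omega_H(p^{1-m})$.

### New results

**Theorem 1.** There are $c,C>0$, depending only on $H$, such that for every $p\in(0,1)$ and every graph $G$ with $\delta_{H,p}(G)\le c\,p^{3mr^3}$,
$$
\operatorname{disc}_p(G)\le C\,p^{\,3-m-\omega}\,\delta_{H,p}(G).
$$

Since $\operatorname{disc}_p(G)\le1$ always, this gives a polynomial bound with no restriction on $\delta$.

**Corollary 2.** For every $p\in(0,1)$ and every graph $G$, we have $\operatorname{disc}_p(G)\le C_H\,p^{-3mr^3}\delta_{H,p}(G)$.

The exponent $3-m-\omega$ is best possible for every $H$.

**Theorem 3.** There is $c>0$, depending only on $H$, with the following property. For every $p\in(0,1)$ there are graphs $G_k$ with $|V(G_k)|\to\infty$ and $\delta_{H,p}(G_k)\to0$ such that
$$
\operatorname{disc}_p(G_k)\ge c\,p^{\,3-m-\omega}\,\delta_{H,p}(G_k).
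$$

Thus, uniformly in $p\in(0,1)$,
$$
\lim_{\delta_0\to0}\ \sup_{G:\ \delta_{H,p}(G)\le\delta_0}\ \frac{\operatorname{disc}_p(G)}{\delta_{H,p}(G)}=\Theta_H\bigl(p^{\,3-m-\omega}\bigr).
$$
The order is $p^{-3}$ for both $K_3$ and $C_4$, and $p^{3-r-\binom r2}$ for $K_r$. The random graph example has the correct order exactly when $H$ is triangle-free.

Some restriction on $\delta$ is necessary in Theorem 1. For $H=C_5$, a balanced complete bipartite graph has $p^{3-m-\omega}\delta=p$ and discrepancy at least $(1-p)/4$. We do not claim that the exponent $3mr^3$ is optimal. For cliques and $\delta$ above our threshold, the bound of [3] is better than Corollary 2.

### Method and credit

Section 3 shows that a polynomially small $\delta$ forces a polynomially small discrepancy. We solve the counting identity for one edge variable, which gives a quotient of two structured functions. After clearing denominators, the counting identity becomes an approximate *pointwise* identity for this quotient, and Ramsey's theorem applies to it. The submultiplicative dual norm used there is in the spirit of Gowers [4].

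Section 4 obtains the sharp constant once the discrepancy is small. It uses several ideas from Yue [9]:

* averaged one-root and two-root counts, and substitution into an edge;
* Grothendieck's inequality for signed four-cycles;
* the fact that only stars and cliques contribute to first order (on stars, see also Lovász [6]).

The removal of the $1/n$ error in Section 5 by a discrepancy lower bound is also an idea from [9].

Section 6 proves Theorem 3 using affine polar graphs. Related graphs defined by quadratic forms were used in [1, 2] to construct clique-free pseudorandom graphs.

## 2. Preliminaries

The constants in $O(\cdot)$, $\lesssim$ and $\gtrsim$ depend only on $H$.

Let $(\Omega,\mu)$ be a finite probability space without null points. All integrals and $L^s$ norms refer to powers of $\mu$, and $\bar u=\int u$. A *kernel* is a symmetric function $W:\Omega^2\to\mathbb R$. We write $T_Wu(x)=\int W(x,y)u(y)\,dy$. For a pair $e=ij$ put $W_e=W(x_i,x_j)$, and for a set $F$ of pairs put $W^F=\prod_{e\in F}W_e$. For a graph $F$ on $[k]$, let
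$$
t(F,W;u_1,\dots,u_k)=\int W^F\prod_i u_i(x_i).
$$
We write $t(F,W;u)$ if all weights equal $u$, and $t(F,W)$ if they all equal $1$.

For $g:\Omega^k\to\mathbb R$, define
$$
\|g\|_\square=\max_{|u_i|\le1}\Bigl|\int g\prod_{i}u_i(x_i)\Bigr|.
$$
For $k=1$ this is the $L^1$ norm. Let $\|g\|_*$ be the infimum of $\sum_l|c_l|$ over all representations $g=\sum_l c_l\prod_i u_{l,i}(x_i)$ with $|u_{l,i}|\le1$. The definitions give
$$
\begin{gathered}
\|g\|_\infty\le\|g\|_*,\qquad \|gh\|_*\le\|g\|_*\|h\|_*,\\
\|gh\|_\square\le\|g\|_\square\|h\|_*,\qquad \|g\|_2^2\le\|g\|_\square\|g\|_*.
\end{gathered}\tag{1}
$$
Adding a dummy variable changes neither norm. Integrating out a variable against a weight $|v|\le1$ does not increase $\|\cdot\|_\square$.

We use the standard *counting lemma*. If $g$ depends only on the variables in a pair $e_0$, and each $h_e$ depends only on the variables in the pair $e$, then
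$$
\Bigl\|g\prod_{e\ne e_0}h_e\Bigr\|_\square\le\|g\|_\square\prod_{e\neq e_0}\|h_e\|_\infty. \tag{2}
$$
To see this, fix all variables outside $e_0$. We also apply (2) with some variables frozen, in which case the factors containing them become vertex weights or constants.

**Lemma 4 (polarization).** If $g:\Omega^k\to\mathbb R$ is symmetric, then
$$
\|g\|_\square\le\frac{(4k)^k}{k!}\max_{1/2\le u\le1}\Bigl|\int g\prod_iu(x_i)\Bigr|.
$$

*Proof.* Given $|u_i|\le1$, take independent uniform signs $\sigma_i$ and put $u=\frac34+\frac1{4k}\sum_i\sigma_iu_i$. The expectation of $\sigma_1\cdots\sigma_k\int g\prod_i u(x_i)$ is $k!\,(4k)^{-k}\int g\prod_i u_i(x_i)$. ∎

We need two standard forms of the real Grothendieck theorem, whose constant is less than $2$; see [7, Sections 1–2]. Let $g:\Omega^2\to\mathbb R$.

* **(G1)** For vectors $A_x,B_y$ in a real Hilbert space,
$$\Bigl|\int g(x,y)\langle A_x,B_y\rangle\Bigr|\le2\|g\|_\square\max_x\|A_x\|\max_y\|B_y\|.$$
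* **(G2)** There are probability measures $\nu_1,\nu_2$ on $\Omega$ such that, for all $u$ and $v$,
$$\Bigl|\int g(x,y)u(x)v(y)\Bigr|\le2\|g\|_\square\|u\|_{L^2(\nu_1)}\|v\|_{L^2(\nu_2)}.$$

The next lemma bounds $t(C_4,f)=\|h\|_2^2$ by a multiple of $\|f\|_\square^2$. The corresponding estimate in [9] has exponent $3/2$.

**Lemma 5.** Let $f$ be a kernel with $|f|\le L$, and let $h(x,y)=\int f(x,z)f(y,z)\,dz$. Then $\|h\|_2\le6L\|f\|_\square$.

*Proof.* Apply (G2) to $f$, and let $D>0$ be the density of $(\nu_1+\nu_2+\mu)/3$ with respect to $\mu$. Then
$$
\Bigl|\int u\,T_fv\Bigr|\le6\|f\|_\square\Bigl(\int Du^2\Bigr)^{1/2}\Bigl(\int Dv^2\Bigr)^{1/2}.
$$
Fix $y$ and take $v=f(y,\cdot)$ and $u=h(\cdot,y)/D$. This gives
$$\int \frac{h(x,y)^2}{D(x)}\,dx\le36L^2\|f\|_\square^2.$$
Since $h$ is symmetric and $s+s^{-1}\ge2$ for $s>0$,
$$
\|h\|_2^2\le\int h(x,y)^2\,\frac{D(y)}{D(x)}\,dx\,dy\le36L^2\|f\|_\square^2. \qquad∎
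$$

### Notation for Sections 3 and 4

In these two sections $H$ has vertex set $[r]$, where $r\ge3$, and has no isolated vertices. Let $L\ge1$ and $M=L^m$, and let $W$ be a kernel with values in $[0,L]$. In the application, $L=1/p$ and $W$ is $L$ times the adjacency matrix of $G$. Put
$$
P(W)=\frac1{r!}\sum_{\pi\in S_r}W^{\pi(E(H))},\qquad f=W-1,\qquad \varepsilon=\|f\|_\square,\qquad \eta=\|P(W)-1\|_\square .
$$
Telescoping with (2) gives $\eta\lesssim M\varepsilon$.

Write $P(W)=W_{12}P_1(W)+P_0(W)$, where $P_1$ and $P_0$ do not involve $W_{12}$. These polynomials are homogeneous of degrees $m-1$ and $m$. Their coefficients are nonnegative and sum to $\rho$ and $1-\rho$ respectively, where $\rho=m/\binom r2$. Define kernels
$$
a(x_1,x_2)=\int P_1(W)\,dx_3\cdots dx_r,\qquad b(x_1,x_2)=1-\int P_0(W)\,dx_3\cdots dx_r .
$$
For fixed $x_3,\dots,x_r$, each monomial of $P_0$ or $P_1$ is a function of $x_1$ times a function of $x_2$. Hence
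$$
\|aW-b\|_\square\le\eta,\qquad \|a\|_*\le L^{m-1},\qquad \|b\|_*\le2M,\qquad a\ge0,\qquad b\le1. \tag{3}
$$
For $0\le u\le1$, let $\Phi_u(x_1)=\int P(W)\prod_{i\ge2}u(x_i)\,dx_2\cdots dx_r$. Then
$$
\|\Phi_u-\bar u^{\,r-1}\|_1\le\eta. \tag{4}
$$
Finally, let $\phi(s)=\frac1r\sum_{i}s^{\deg_H(i)}$. All degrees are positive, so
$$
|\phi(s)-1|\ge|s-1|\qquad(s\ge0). \tag{5}
$$

## 3. A global estimate with polynomial loss

**Proposition 6.** There is $c=c(H)>0$ such that, if $0<\gamma\le cM^{-2r}$ and $\eta\le\gamma^3M^{-2r^3}$, then $\varepsilon\lesssim M^2\gamma$.

*Proof.* The implied constants below do not depend on $c$, which we take sufficiently small.

**Step 1: $a$ is rarely small.** Put $J=W/L$ and $J_x=J(x,\cdot)$. Let $0\le u\le1$ with $\bar u>0$. Every monomial of $P$ contains an edge at vertex $1$, so $\Phi_u(x)\le M\bar u^{\,r-2}\int J_xu$. By (4) and Markov's inequality,
$$
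\int J_xu\ge\frac{\bar u}{2M}\quad\text{for all $x$ outside a set of measure at most }2\eta\,\bar u^{\,1-r}.
$$
Apply this first with $u=1$, and then with $u=J_x$ for each non-exceptional $x$. It follows that, outside a set of pairs $(x,y)$ of measure $O(M^{r-1}\eta)=O(\gamma)$, the function $u=J_xJ_y$ has $\bar u\ge(2M)^{-2}$.

Fix such a pair. Then $\eta\le\bar u^{\,r}/2$. Label $H$ so that $12$ is an edge, and let $H'=H-\{1,2\}$. Since $0\le J\le1$,
$$
\tfrac12\bar u^{\,r}\le t(H,W;u)\le M\bar u^{\,2}\,t(H',J;u),\qquad a(x,y)\ge\frac{L^{m-1}}{r!}\,t(H',J;u).
$$
Therefore $a(x,y)\ge \bar u^{\,r-2}/(2\,r!\,L)\ge c_0M^{3-2r}$, where $c_0=4^{2-r}/(2\,r!)$.

Call a pair *good* if $a(x,y)\ge c_0M^{3-2r}$. The other pairs have measure $O(\gamma)$. Define a kernel $V$ by $V=b/a$ on good pairs and $V=1$ elsewhere. Note that $V$ may take negative values.

**Step 2: from cut-norm identities for $W$ to pointwise identities for $V$.**

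*Claim.* Let $2\le k\le r$. For each $F\subseteq\binom{[k]}2$, let $g_F:\Omega^k\to\mathbb R$ satisfy $\|g_F\|_*\le2M$. If $\|\sum_Fg_FW^F\|_\square\le\eta$, then $|\sum_Fg_FV^F|\le\gamma$ outside a set of measure $O(\gamma)$.

To prove this, put $K=\binom k2$, $F^c=\binom{[k]}2\setminus F$, and
$$
\Pi=\prod_{e\in\binom{[k]}2}a_e,\qquad Z=\sum_Fg_F\,b^Fa^{F^c}.
$$
By (1) and (3), the function
$$\Pi\sum_Fg_FW^F=\sum_Fg_F\,(aW)^Fa^{F^c}$$
has cut norm at most $M^K\eta$. The kernels $a$, $b$ and $aW$ are bounded in absolute value by $2M$. Replacing $aW$ by $b$ one edge at a time and using (2), we get
$$
\|(aW)^Fa^{F^c}-b^Fa^{F^c}\|_\square\lesssim M^{K-1}\eta .
$$
By (1) it follows that $\|Z\|_\square\lesssim M^K\eta$. Also $\|Z\|_*\lesssim M^{K+1}$, and so $\|Z\|_2^2\lesssim M^{2K+1}\eta$.

On tuples all of whose pairs are good, $Z=\Pi\sum_Fg_FV^F$ and $\Pi\gtrsim M^{(3-2r)K}$. The integral of $|\sum_Fg_FV^F|^2$ over these tuples is therefore
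$$
\lesssim M^{(4r-4)K+1}\eta\le M^{2r^3}\eta\le\gamma^3.
$$
The remaining tuples have measure $O(\gamma)$, so Markov's inequality proves the claim.

**Step 3: $V$ is close to $1$ on a set of constant measure.** Call an $r$-tuple *typical* if $|P(V)-1|\le\gamma$. By the claim, applied with constant $g_F$, the atypical tuples have measure $O(\gamma)$.

Colour each pair according to which of the five intervals
$$
(-\infty,-1-2\gamma),\quad[-1-2\gamma,-1+2\gamma],\quad(-1+2\gamma,1-2\gamma),\quad[1-2\gamma,1+2\gamma],\quad(1+2\gamma,\infty)
$$
contains its value under $V$. Let $R$ be the five-colour Ramsey number of $K_r$. Among $R$ independent random points, some $r$ form a monochromatic tuple. So the monochromatic $r$-tuples have measure at least $\binom Rr^{-1}$.

A monochromatic tuple of the first or fifth colour has $|P(V)|>1+2\gamma$, since all monomials have the same sign. One of the third colour has $|P(V)|<1-2\gamma$. Such tuples are atypical.

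Call a tuple *$\sigma$-flat* if $|V_e-\sigma|\le2\gamma$ for all its pairs $e$. We have shown that, for some $\sigma\in\{1,-1\}$, the typical $\sigma$-flat $r$-tuples have measure at least a constant $c_1=c_1(H)>0$. On these tuples $P(V)=\sigma^m+O(\gamma)$, so $\sigma^m=1$.

For $z\in\Omega^{r-2}$, let $U_z$ be the set of $x$ such that $(x,z)$ is $\sigma$-flat. Then $\int\mu(U_z)\,dz\ge c_1$, so $\mu(U_z)\ge c_1/2$ for a set of $z$ of measure at least $c_1/2$. By Markov's inequality we can choose such a $z$ for which the pairs $(x,y)$ with $(x,y,z)$ atypical have measure $O(\gamma)$. Put $U=U_z$.

If $x,y\in U$ and $(x,y,z)$ is typical, then
$$
1+O(\gamma)=P(V)=V(x,y)\bigl(\rho\sigma+O(\gamma)\bigr)+1-\rho+O(\gamma),
$$
and so $V(x,y)=\sigma+O(\gamma)$.

Suppose that $\sigma=-1$. Then, outside a set of measure $O(\gamma)$, the pairs in $U^2$ have $V\le-1/2$. These pairs are good and satisfy $b\le-a/2$. By (3),
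$$
-\eta\le\int_{U^2}aW-\eta\le\int_{U^2}b\le-\tfrac12c_0M^{3-2r}\mu(U)^2+O(\gamma),
$$
which is false for small $c$. Hence $\sigma=1$. We conclude that
$$
\mu(U)\gtrsim1,\qquad V=1+O(\gamma)\ \text{ on $U^2$, outside a set of measure }O(\gamma). \tag{6}
$$

**Step 4: returning to $W$.** Fix $v$ with $|v|\le1$. Group the monomials of $P$ by their edges inside $\{2,\dots,r\}$, and write
$$
\int v(x_1)\bigl(P(W)-1\bigr)\,dx_1=\sum_{F\subseteq\binom{\{2,\dots,r\}}2}g_FW^F .
$$
Here $g_F$ collects the integrated factors $v(x_1)\prod_jW_{1j}$, and $g_\emptyset$ also includes the term $-\bar v$. Thus $\|g_F\|_*\le2M$, and the displayed function has cut norm at most $\eta$. The claim and (6) give
$$
\int_{U^{r-1}}\Bigl|\sum_Fg_F\Bigr|\lesssim M\gamma, \tag{7}
$$
where on the exceptional set we used $|g_F|\le2M$.

Let $w$ vanish outside $U$ and take values in $[1/2,1]$ on $U$. Multiply $\sum_Fg_F$ by the bounded function $\prod_{i\ge2}(w(x_i)/\bar w)$ and integrate. Only the edges at vertex $1$ occur in $\sum_F g_F$, so (7) yields
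$$
\Bigl|\int v\cdot\bigl(\phi(T_Ww/\bar w)-1\bigr)\Bigr|\lesssim M\gamma.
$$
Since $v$ is arbitrary, (5) gives $\|T_fw\|_1\lesssim M\gamma$. Every $u$ supported on $U$ with $|u|\le1$ has the form $4w-3\cdot\mathbf 1_U$ for such a $w$. Therefore
$$
\|f(x,y)\mathbf 1_U(y)\|_\square\lesssim M\gamma. \tag{8}
$$

Finally, let $|u|,|v|\le1$, and integrate $P(W)-1$ against $u(x_1)v(x_2)\prod_{i\ge3}\mathbf 1_U(x_i)$. Every pair $e\ne12$ has an endpoint in $\{3,\dots,r\}$. By (2) and (8), replacing all the corresponding factors $W_e$ by $1$ changes the integral by $O(M^2\gamma)$. This replacement turns $P(W)-1$ into $\rho f_{12}$. Hence
$$
\rho\,\mu(U)^{r-2}\Bigl|\int f(x,y)u(x)v(y)\Bigr|\le\eta+O(M^2\gamma),
$$
and so $\varepsilon\lesssim M^2\gamma$. ∎

## 4. The sharp local estimate

**Proposition 7.** There is $c=c(H)>0$ such that $\varepsilon\le cM^{-3}$ implies $\varepsilon\lesssim L^{\omega-2}\eta$.

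Put $d=T_f1$, so that $\|d\|_1\le\varepsilon$, and let $h$ be as in Lemma 5. We first bound $\int f$ when $d$ is uniformly small. In this section the implied constants do not depend on the parameter $\theta$.

**Lemma 8.** There is $\theta_0=\theta_0(H)\in(0,1]$ such that, if $\varepsilon\le1/M$ and $\|d\|_\infty\le\theta\le\theta_0$, then
$$
\Bigl|\int f\Bigr|\lesssim L^{\omega-2}\eta+\theta\varepsilon+M^3\varepsilon^2 .
$$

*Proof.* Since $f\ge-1$, we have $|f|\le2+f$. In particular,
$$
\int|f(x,y)|\,dy\le2+d(x)\le3\qquad\text{for all }x. \tag{9}
$$

**Step 1: a decomposition of $f$.** We show that $f=E+N+N'$, where
$$
\|E\|_\square\lesssim\eta,\qquad |N(x,y)|\lesssim|d(x)|+|d(y)|,\qquad\|N'\|_2\lesssim M^2\varepsilon. \tag{10}
$$

Take a monomial of $P_0$ or $P_1$, fix $x_1=x$ and $x_2=y$, and integrate over $x_3,\dots,x_r$. By (2), replacing the factors $W_e$ with $e\subseteq\{3,\dots,r\}$ by $1$ changes the result by $O(M\varepsilon)$. What remains has the form
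$$
(1+d(x))^i\,(1+d(y))^j\,\bigl(1+d(x)+d(y)+h(x,y)\bigr)^l,\qquad i+j+2l\le m.
$$
The last bracket equals $\int W(x,z)W(y,z)\,dz$, which lies in $[0,2L]$. Deleting $h$ therefore changes the expression by $O(L^{l-1}|h(x,y)|)$. By Lemma 5, this change has $L^2$ norm $O(M\varepsilon)$.

Consequently
$$\|a-a_0\|_2+\|b-b_0\|_2\lesssim M\varepsilon,$$
where $a_0$ and $b_0$ are polynomials in $d(x),d(y)$ whose coefficients depend only on $H$. Both have constant term $\rho$. Thus $\|a_0-\rho\|_*\lesssim\theta$, and for small $\theta_0$ the geometric series gives $\|1/a_0\|_*\le2/\rho$. Now (10) follows from (1), (3) and the identity
$$
f=\frac{aW-b}{a_0}+\frac{b_0-a_0}{a_0}+\frac{(a_0-a)W+(b-b_0)}{a_0}.
$$

**Step 2: cliques.** We show that, for $3\le j\le\omega$ and $|u_i|\le1$,
$$
|t(K_j,f;u_1,\dots,u_j)|\lesssim L^{j-2}\eta+M^3\varepsilon^2. \tag{11}
$$
For $z=(x_3,\dots,x_j)$, put
$$
\xi(z)=\prod_{i\ge3}u_i(x_i)\prod_{3\le i<l}f(x_i,x_l),\qquad A_x(z)=\prod_{i\ge3}f(x,x_i),\qquad R(x,y)=\int\xi A_xA_y\,dz .
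$$
The count in (11) is $\int f(x,y)R(x,y)u_1(x)u_2(y)$. We substitute $E+N+N'$ for the displayed factor $f(x,y)$ and bound the three contributions.

For every $x$, the bounds $|f|\le L$ and $|f|\le2+f$ give
$$
\int|\xi|A_x^2\,dz\le L^{j-2}\int\prod_{3\le i<l}\bigl(2+f(x_i,x_l)\bigr)\prod_{i\ge3}\bigl(2+f(x,x_i)\bigr)\,dz .
$$
By (2), the last integral is $2^{\binom{j-2}2}(2+d(x))^{j-2}+O(M\varepsilon)=O(1)$. Apply (G1) to the vectors $u_1(x)A_x$ and $u_2(y)\operatorname{sgn}(\xi)A_y$ in $L^2(|\xi|\,dz)$. This shows that $E$ contributes $O(L^{j-2}\eta)$.

Next, apply (2) to the factor $f(y,x_3)$, with $x$ frozen. This gives $\int|R(x,y)|\,dy\le M\varepsilon$ for every $x$. Since $R$ is symmetric and $\|d\|_1\le\varepsilon$, the term $N$ contributes $O(M\varepsilon^2)$.

Lastly, $\|R\|_2\lesssim M\varepsilon$. For $j\ge4$ this bound holds pointwise, by (2) applied to $f(x_3,x_4)$. For $j=3$ it follows from Lemma 5, because
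$$\|R\|_2^2=\int u_3(z)u_3(z')h(z,z')^2\le\|h\|_2^2.$$
So $N'$ contributes $O(M^3\varepsilon^2)$, and (11) follows.

**Step 3: graphs that are not complete.** Let $F$ have at most $m$ edges, and suppose that its vertices $1$ and $2$ are nonadjacent and have degrees $k_1,k_2\ge2$. For weights $|u_i|\le1$ and $i=1,2$, put
$$g_i=\int u_i(x_i)\prod_{l\sim i}f(x_i,x_l)\,dx_i.$$
Since $|h|\le L^2$, Lemma 5 gives
$$
\|g_i\|_2^2=\int u_i(x)u_i(x')h(x,x')^{k_i}\le 36L^{2k_i-2}\varepsilon^2. \tag{12}
$$
Bounding the other edge factors by $L$ and using the Cauchy–Schwarz inequality, we obtain
$$
|t(F,f;u_1,u_2,\dots)|\le L^{m-k_1-k_2}\|g_1\|_2\|g_2\|_2\lesssim M\varepsilon^2. \tag{13}
$$

**Step 4: expansion.** We have $|t(H,W)-1|\le\eta$ and
$$
t(H,W)-1=m\int f+\sum_{F\subseteq E(H),\ |F|\ge2}t(F,f).
$$
In each term, repeatedly integrate out vertices of degree at most one. Integrating out a leaf of weight $u$ multiplies the weight of its neighbour by $T_fu$. By (9), $\|T_fu\|_\infty\le3\|u\|_\infty$.

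If $F$ is a forest, stop when a single edge remains. The first leaf removed contributes the factor $d$, and $\|d\|_\infty\le\theta$. Hence $|t(F,f)|\lesssim\theta\varepsilon$.

Otherwise we reach a subgraph of $H$ with minimum degree at least two, carrying weights of size $O(1)$. If it is complete we apply (11), and if not we apply (13). Summing over $F$ proves the lemma. ∎

We now remove the assumption on $d$.

**Lemma 9.** There is $c'=c'(H)>0$ such that, if $0<\theta\le\theta_0$ and $\varepsilon\le c'\theta^2M^{-3}$, then
$$
\Bigl|\int f\Bigr|\lesssim\theta^{-1}L^{\omega-2}\eta+\theta\varepsilon .
$$

*Proof.* By (2), $\Phi_1(x)=\phi(1+d(x))+O(M\varepsilon)$ for every $x$. For small $c'$ the error is at most $\theta/8$. Let $B=\{x:|d(x)|>\theta/4\}$. By (5), we have $|\Phi_1-1|\ge|d|/2$ on $B$. So (4) gives
$$
\int_B|d|\le2\eta,\qquad\mu(B)\le\frac{8\eta}{\theta},\qquad\int_{B\times\Omega}|f|\le\int_B(2+d)\lesssim\frac\eta\theta. \tag{14}
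$$
Since $\eta\lesssim M\varepsilon$, we also have $L\mu(B)\le\theta/4$ when $c'$ is small.

Restrict $W$ to $\Omega\setminus B$ and normalize the measure. This multiplies $\varepsilon$ by at most $4$ and $\eta$ by at most $2^r$. The new function $d$ is bounded by $2(\theta/4+L\mu(B))\le\theta$. Apply Lemma 8 to the restriction, and use (14) for the pairs meeting $B$. Since $M^3\varepsilon^2\le\theta\varepsilon$, the lemma follows. ∎

*Proof of Proposition 7.* Suppose that $0<\theta\le\theta_0$ and $4\varepsilon\le c'\theta^2M^{-3}$. For $1/2\le u\le1$, replace $\mu$ by the probability measure $u\,d\mu/\bar u$. This again multiplies $\varepsilon$ by at most $4$ and $\eta$ by at most $2^r$. So Lemma 9 gives
$$
\Bigl|\int f(x,y)u(x)u(y)\Bigr|\lesssim\theta^{-1}L^{\omega-2}\eta+\theta\varepsilon .
$$
By Lemma 4, $\varepsilon\le C_1(\theta^{-1}L^{\omega-2}\eta+\theta\varepsilon)$, where $C_1$ depends only on $H$. Take $\theta=\min\{\theta_0,1/(2C_1)\}$ and $c=c'\theta^2/4$, and absorb the last term into the left side. ∎

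Propositions 6 and 7 combine as follows. Take $\gamma$ to be a sufficiently small constant multiple of $M^{-2r}$, and note that $M^{2-2r}\le M^{-3}$. We obtain a constant $c_2=c_2(H)>0$ such that
$$
\eta\le c_2M^{-2r^3-6r}\quad\Longrightarrow\quad\varepsilon\lesssim L^{\omega-2}\eta. \tag{15}
$$

## 5. Proof of Theorem 1

Now let $H$ be any graph with an edge. Give $\Omega=V(G)$ the uniform measure. Put $L=1/p$ and $M=L^m$, and let $W$ be $L$ times the adjacency matrix of $G$. With $f=W-1$ and $\varepsilon=\|f\|_\square$, we have $\operatorname{disc}_p(G)\le p\varepsilon$. So it suffices to prove that $\varepsilon\lesssim L^{\omega-2}M\delta$.

Given $0\le u\le1$, form a random set $S$ by including each vertex $x$ independently with probability $u(x)$. Only $O(n^{r-1})$ of the $r$-tuples have a repeated entry. Taking expectations in the definition of $\delta$ therefore gives
$$
|t(H,W;u)-\bar u^{\,r}|\lesssim M(\delta+1/n). \tag{16}
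$$
For $u\equiv1/2$ we have $\mathbb E N_H(S)=2^{-r}N_H(V(G))$. On the other hand, considering the tuples with $x_1=x_2$ shows that $\mathbb E|S|^r\ge2^{-r}(n^r+n^{r-1})$. Hence $2^{-r}p^mn^{r-1}\le2\delta n^r$, that is,
$$
1/n\lesssim M\delta. \tag{17}
$$

Let $H_0$ be $H$ with its isolated vertices deleted, and define $\eta$ using $H_0$. For $1/2\le u\le1$, deleting an isolated vertex divides the left side of (16) by $\bar u\ge1/2$. So Lemma 4 and (17) give
$$
\eta\lesssim M(\delta+1/n)\lesssim M^2\delta\le cM^{2-3r^3}.
$$
If $H_0=K_2$, then $\varepsilon=\eta$. Otherwise $r\ge3$, so $3r^3-2\ge2r^3+6r$, and (15) applies to $H_0$ when $c$ is small. In both cases
$$
\varepsilon\lesssim L^{\omega-2}M(\delta+1/n). \tag{18}
$$

It remains to remove the term $1/n$. If $p\ge1/2$, then (17) gives $1/n\lesssim\delta$, and we are done. If $p<1/2$, then $|f|\ge1$ everywhere. So $h(x,x)\ge1$ for all $x$, and Lemma 5 gives $1/n\le\|h\|_2^2\le36L^2\varepsilon^2$. Thus
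$$
\varepsilon\lesssim L^{\omega-2}M\delta+(L^\omega M\varepsilon)\,\varepsilon .
$$
By (17), (18) and the inequality $\omega-1\le m$,
$$L^\omega M\varepsilon\lesssim L^{2\omega-2}M^3\delta\le M^5\delta\le c.$$
For small $c$ the last term can therefore be absorbed into the left side. ∎

## 6. Proof of Theorem 3

It suffices to construct kernels $W_k$ with values in $[0,1/p]$, on uniform finite probability spaces, and positive numbers $\eta_k\to0$ such that
$$
\max_{0\le u\le1}|t(H,W_k;u)-\bar u^{\,r}|\le\eta_k,\qquad\Bigl|1-\int W_k\Bigr|\gtrsim p^{2-\omega}\eta_k. \tag{19}
$$
Indeed, replace each point by $s$ vertices, and join pairs independently with the probabilities given by $pW_k$. By Chernoff's inequality and a union bound, as $s\to\infty$ the resulting graph $G$ is, with high probability, within $o(1)$ of the blown-up kernel $pW_k$ in cut norm. By (2) we then have
$$
\delta_{H,p}(G)\le p^m\eta_k+o(1),\qquad\operatorname{disc}_p(G)\ge p\Bigl|1-\int W_k\Bigr|-o(1).
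$$
Taking $s$ large in terms of $k$ and $p$ gives $G_k$.

If $\omega=2$, or if $p\ge1/(8m)$, then $W_k\equiv1-1/k$ and $\eta_k=m/k$ satisfy (19). So assume that $\omega\ge3$ and $p<1/(8m)$. Choose a prime $q$ with $1/(2p)\le q\le1/p$, so that $q>4m$. From now on $k$ is sufficiently large in terms of $q$ and $H$. Constants in $O_q(\cdot)$ may depend on $q$; all others still depend only on $H$.

### The construction

Let $\Omega=\mathbb F_q^k\times\mathbb F_q^k$, with the quadratic form $Q(x',x'')=x'\cdot x''$. Let $\beta(x,y)=Q(x+y)-Q(x)-Q(y)$ be the associated nondegenerate bilinear form. Put $\psi(s)=e^{2\pi is/q}$ and $\lambda=q^{-k}=|\Omega|^{-1/2}$. Completing the square gives
$$
\int\psi\bigl(sQ(x)+\beta(z,x)\bigr)\,dx=\lambda\,\psi\bigl(-Q(z)/s\bigr)\qquad(s\ne0). \tag{20}
$$
For $w\in\mathbb F_q$, define
$$
f_w(x,y)=q\,\mathbf 1[Q(x-y)=w]-1=\sum_{s\ne0}\psi\bigl(s(Q(x-y)-w)\bigr).
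$$
This is a convolution kernel, and (20) bounds its Fourier coefficients by $q\lambda$. Using also $|f_w|\le2+f_w$, we get
$$
\|T_{f_w}u\|_2\le q\lambda\|u\|_2,\qquad\int|f_w(x,y)|\,dy\le3. \tag{21}
$$
Put $f=f_0$ and $\tau=t(H,1+f)$. By (20), $\int f=(q-1)\lambda$.

For $\alpha\in\mathbb F_q^{E(H)}$, let $\Lambda(\alpha)$ be the weighted Laplacian of $H$. This is the symmetric matrix with zero row sums whose off-diagonal entries are $-\alpha_{il}$ on edges and $0$ on non-edges. We have
$$\sum_{il\in E(H)}\alpha_{il}Q(x_i-x_l)=\sum_{i,l}\Lambda(\alpha)_{il}\,x_i'\cdot x_l''.$$
Averaging first over the $x_i'$ gives
$$
\tau=\sum_\alpha\int\psi\Bigl(\sum_{il\in E(H)}\alpha_{il}Q(x_i-x_l)\Bigr)=\sum_\alpha\lambda^{\operatorname{rank}\Lambda(\alpha)} .
$$
Fix a clique of size $\omega$ in $H$. If $\zeta\ne0$, and $v\ne0$ is supported on this clique and has $\sum v_i=0$, then $\zeta vv^{\mathsf T}$ is such a Laplacian and has rank one. There are $q^{\omega-1}-1$ of these matrices. Hence
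$$
1+(q^{\omega-1}-1)\lambda\le\tau\le1+q^m\lambda. \tag{22}
$$
The next lemma shows that this excess of copies is spread very evenly.

**Lemma 10.** For all $0\le u\le1$, we have $t(H,1+f;u)=\tau\bar u^{\,r}+O(q\lambda)$.

Given the lemma, put $W_k=\tau^{-1/m}(1+f)$. Then $0\le W_k\le q\le1/p$, and the first part of (19) holds with $\eta_k$ a constant multiple of $q\lambda$. Since $\omega\ge3$ and $q>4m$, (22) gives
$$
1-\int W_k\ge\Bigl(\frac{q^{\omega-1}-1}m-(q-1)\Bigr)\lambda-O_q(\lambda^2)\gtrsim q^{\omega-1}\lambda\gtrsim p^{2-\omega}\eta_k .
$$
This proves (19), and with it Theorem 3.

### Proof of Lemma 10

Regard a nonempty $F\subseteq E(H)$ as a graph without isolated vertices, on $j$ vertices say. It suffices to show that
$$
t(F,f;u)=\kappa_F\,\bar u^{\,j}+O(q\lambda) \tag{23}
$$
with $\kappa_F$ independent of $u$. Summing over $F$ then gives $t(H,1+f;u)=\kappa\bar u^{\,r}+O(q\lambda)$, and taking $u=1$ shows that $\kappa=\tau+O(q\lambda)$. As $k$ is large, any error $O_q(\lambda^2)$ is $O(q\lambda)$.

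For $F=K_2$, (23) follows from (21), with $\kappa_F=0$.

If $F$ is not complete, take two nonadjacent vertices and define $g_1,g_2$ as in Step 3 of Lemma 8. Then $\|g_i\|_2=O_q(\lambda)$. This follows from (21) for a vertex of degree one. For larger degrees it follows from (12), which uses only Lemma 5, with $L=q$ and $\varepsilon\le q\lambda$. By the Cauchy–Schwarz inequality, $t(F,f;u)=O_q(\lambda^2)$.

It remains to treat $F=K_j$ with $j\ge3$. Here $t(K_j,f;u)=\sum_\alpha I_\alpha$, where $\alpha$ runs over all labellings of the edges by nonzero elements of $\mathbb F_q$, and
$$
I_\alpha=\int\psi\Bigl(\sum_{i<l}\alpha_{il}Q(x_i-x_l)\Bigr)\prod_iu(x_i).
$$

Suppose first that $\alpha_{il}\alpha_{i'l'}\ne\alpha_{il'}\alpha_{i'l}$ for some four distinct indices, and fix the other variables. The integrand is then a function of $(x_i,x_{i'})$, times a function of $(x_l,x_{l'})$, times $\psi$ of a nondegenerate bilinear form on $\Omega^2\times\Omega^2$. Both functions are bounded by $1$. The Cauchy–Schwarz inequality and Parseval's identity give $|I_\alpha|\le|\Omega^2|^{-1/2}=\lambda^2$. These labellings contribute $O_q(\lambda^2)$ in total.

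For any other $\alpha$, the quantity $\alpha_{1i}\alpha_{1l}/\alpha_{il}$ is the same for all distinct $i,l\ge2$. Call it $v_1$, and put $v_i=\alpha_{1i}$ for $i\ge2$ and $\zeta=-1/v_1$. Then
$$
\alpha_{il}=-\zeta v_iv_l\qquad(i\ne l).
$$
The matrix $\zeta vv^{\mathsf T}$ in any such representation is determined by $\alpha$, because $\zeta v_i^2=-\alpha_{il}\alpha_{il'}/\alpha_{ll'}$ for distinct $i,l,l'$. So the remaining labellings correspond bijectively to the matrices $\zeta vv^{\mathsf T}$ with $\zeta$ and all $v_i$ nonzero. We split these into two classes.

**Class 1: $\sum v_i=0$.** In this class $\sum_{i<l}\alpha_{il}Q(x_i-x_l)=\zeta Q(\sum_i v_ix_i)$. Put $\hat u(z)=\int u(x)\psi(\beta(z,x))\,dx$. Fourier inversion and (20) give
$$
I_\alpha=\lambda\sum_{z\in\Omega}\psi\bigl(-Q(z)/\zeta\bigr)\prod_i\hat u(v_iz).
$$
The term $z=0$ equals $\lambda\bar u^{\,j}$. These terms together form the main term in (23).

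Each matrix arises from exactly $q-1$ pairs $(\zeta,v)$, and there are $q-1$ choices of $\zeta$. So the sum of all the other terms over this class has absolute value at most
$$
\lambda\sum_{z\ne0}\Bigl|\sum_{v\in(\mathbb F_q^\times)^j,\ \sum v_i=0}\ \prod_i\hat u(v_iz)\Bigr|=\lambda\sum_{z\ne0}\Bigl|\int u_z^{\,j}\Bigr|,
$$
where $u_z(x)=\sum_{s\ne0}\hat u(sz)\psi(-s\beta(z,x))$. The function $u_z$ is the conditional expectation of $u-\bar u$ given $\beta(z,x)$, so $|u_z|\le1$. By Parseval's identity, the last display is at most
$$
\lambda\sum_{z\ne0}\|u_z\|_2^2=\lambda\sum_{z\ne0}\sum_{s\ne0}|\hat u(sz)|^2\le q\lambda .
$$

**Class 2: $\sum v_i\ne0$.** Put $s_i=-\zeta v_i\sum_lv_l$ and $\sigma=\sum_i s_i$. Then $\sigma\neq0$ and $\zeta vv^{\mathsf T}=-ss^{\mathsf T}/\sigma$. The row sums of this matrix are the numbers $-s_i$. So the class is parametrized bijectively by the vectors $s\in(\mathbb F_q^\times)^j$ with $\sigma\ne0$, and $\alpha_{il}=s_is_l/\sigma$. By (20),
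$$
\int\psi\Bigl(\sum_is_iQ(x_i-z)\Bigr)dz=\lambda\,\psi\Bigl(\sum_is_iQ(x_i)-\frac{Q(\sum_i s_ix_i)}\sigma\Bigr)=\lambda\,\psi\Bigl(\sum_{i<l}\alpha_{il}Q(x_i-x_l)\Bigr).
$$
For $s\in\mathbb F_q^\times$, put $X_s(z)=\int u(x)\psi(sQ(x-z))\,dx$. Since $|\Omega|=\lambda^{-2}$, we get $I_\alpha=\lambda\sum_z\prod_iX_{s_i}(z)$.

Let $Y_w=T_{f_w}u=\sum_{s\ne0}\psi(-sw)X_s$. Averaging $Y_w^j$ over $w$ selects the vectors with $\sigma=0$. The total contribution of this class is therefore
$$
\lambda\sum_{z\in\Omega}\Bigl(Y_0(z)^j-\frac1q\sum_{w}Y_w(z)^j\Bigr).
$$
By (21), $|Y_w|\le3$. So it suffices to show that $\sum_z|Y_w(z)|^3\le4q$ for each $w$.

Again by (21), $\sum_zY_w(z)^2\le q^2$. Thus the set $Z=\{z:|Y_w(z)|>1/q\}$ has at most $q^4$ elements, and $\sum_{z\notin Z}|Y_w(z)|^3\le q$.

The Gram matrix of the functions $f_w(z,\cdot)$, for $z\in Z$, has entries
$$
\sum_{s,s'\ne0}\int\psi\bigl(s(Q(x-z)-w)+s'(Q(x-z')-w)\bigr)\,dx .
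$$
A term with $s+s'=0$ equals $1$ if $z=z'$ and $0$ otherwise. Every other term has modulus $\lambda$, by (20). So the Gram matrix has operator norm at most $q-1+|Z|q^2\lambda$, which is at most $q$ for $k\ge6$.

Since $Y_w(z)=\langle f_w(z,\cdot),u\rangle$, it follows that $\sum_{z\in Z}Y_w(z)^2\le q\|u\|_2^2\le q$. Hence $\sum_{z\in Z}|Y_w(z)|^3\le3q$. This proves (23) and the lemma. ∎
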